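\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{cor}[thm]{\bf Corollary}
\newtheorem{prop}[thm]{\bf Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\kk}{\Bbbk}
\newcommand{\af}{{\mathfrak a}}
\newcommand{\bb}{{\mathfrak b}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\nn}{{\mathfrak n}}
\newcommand{\pp}{{\mathfrak p}}
\newcommand{\uu}{{\mathfrak u}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}

\subjclass[2010]{13F20, 14N05, 13A02}

\begin{document}

\title[The possible values of the resurgence]{The possible values of the resurgence of \\ sums of ideals}
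\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider ideals in disjoint sets of variables with resurgences $a_1,\ldots,a_p$. For every such tuple, we find the largest possible resurgence of their sum. This improves the bound of Kien--Nguyen--Thuan, which in its non-trivial range turns out to be attained only if $2a_1$ and $2a_2$ are integers. When the $a_i$ are rational, we determine all possible values of the resurgence of the sum, over an arbitrary field. In particular, this solves for all rational $a$ and $b$ the problem of describing the set $\Res(a,b)$ posed by those authors.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $\kk$. Let $I$ be a nonzero proper homogeneous ideal of a standard graded polynomial ring $A$ over $\kk$; whenever we speak of the resurgence of an ideal, the ideal is of this kind. The symbolic powers of $I$ are
\begin{equation}
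\label{eq_symb}
I^{(m)}=\bigcap_{\pp \in \Ass(I)} \left(I^mA_\pp \cap A\right).
\end{equation}
The starting point for comparing them with the ordinary powers is the following theorem.

\begin{thm}[Ein--Lazarsfeld--Smith, Hochster--Huneke \cite{ELS01,HH02}]
\label{thm_HH}
If all associated primes of $I$ have height at most $h$, then $I^{(hr)}\subseteq I^r$ for every $r\ge 1$.
\end{thm}

For an individual ideal, the comparison is measured by the resurgence of Bocci and Harbourne \cite{BH10},
\[
\rho(I)=\sup\left\{\frac mr:\ m,r\ge 1,\ I^{(m)}\not\subseteq I^r\right\}.
\]

Suppose that $I$ and $J$ involve disjoint sets of variables, and put $a=\rho(I)$, $b=\rho(J)$. Bisui, H\`a, Jayanthan and Thomas \cite[Theorem 2.7]{BHJT} showed that $\max\{a,b\}\le \rho(I+J)\le a+b$. Jayanthan, Kumar and Mukundan \cite[Theorems 3.6 and 3.9]{JKM} computed the resurgence of a sum of ideals which all have resurgence $1$. Kien, Nguyen and Thuan \cite[Theorem 2.3]{KNT} then proved
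\begin{equation}
\label{eq_KNT}
\rho(I+J)\le \max\left\{a,b,\frac{2(a+b)}{3}\right\},
\end{equation}
and gave an example of equality with $a=b=1$. Bisui and Hu \cite{BHu} extended the same inequality to a larger class of rings, and we know of no better general bound. The paper \cite{KNT} also asks for the set $\Res(a,b)$ of all values that $\rho(I+J)$ can take. Apart from the range $\max\{a,b\}\ge 2\min\{a,b\}$, where \eqref{eq_KNT} leaves a single value, it determines this set only for $a=b=1$.

We treat any number of summands. For real numbers $a_1,\ldots,a_p\ge 1$, let $\Res(a_1,\ldots,a_p)$ be the set of the numbers $\rho(I_1+\cdots+I_p)$, where the $I_i$ are ideals in disjoint sets of variables with $\rho(I_i)=a_i$. Put $M=\max_i a_i$ and
\begin{equation}
\label{eq_U}
U(a_1,\ldots,a_p)=\sup\left\{M,\ \frac{\sum_{i\in\Lambda}\lfloor a_ir_i\rfloor}{1+\sum_{i\in\Lambda}(r_i-1)}\right\},
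\end{equation}
where $\Lambda$ runs over the nonempty subsets of $\{1,\ldots,p\}$ and the $r_i$ over the integers $\ge2$. Our first main result is an upper bound which is attained for every tuple of resurgences.

\begin{thm}[Cf. Theorem \ref{thm_bound} and Corollary \ref{cor_closed}]
\label{thm_intro1}
If $\Res(a_1,\ldots,a_p)$ is nonempty, then its largest element is $U(a_1,\ldots,a_p)$. For $a_1\ge\cdots\ge a_p$ one has
\[
U(a_1,\ldots,a_p)\le \max_{1\le k\le p}\frac{2(a_1+\cdots+a_k)}{k+1}.
\]
If $b\le a<2b$, then $U(a,b)<2(a+b)/3$ unless $2a$ and $2b$ are both integers. If $b\le a$, then $U(a,b)=a$ if and only if $a\ge\lfloor 2b\rfloor$.
\end{thm}

Our second main result gives the entire set of values.

\begin{thm}[Cf. Theorem \ref{thm_res}]
\label{thm_intro2}
Let $a_1,\ldots,a_p\ge1$ be rational. Then $\Res(a_1,\ldots,a_p)$ consists of $M$ and of those numbers $c>M$ that can be written as
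\begin{equation}
\label{eq_c}
c=\frac{\sum_{i\in\Lambda}m_i}{1+\sum_{i\in\Lambda}(r_i-1)}\quad\text{with}\quad r_i\ge2,\quad c(r_i-1)<m_i\le a_ir_i\quad(i\in\Lambda),
\end{equation}
for some $\Lambda\subseteq\{1,\ldots,p\}$ and integers $m_i,r_i$.
\end{thm}

The case $\Res(n,n)$, which is singled out in \cite[Section 4]{KNT}, reads as follows.

\begin{cor}[Cf. Corollary \ref{cor_res}]
For every integer $n\ge1$,
\[
\Res(n,n)=\{n\}\cup\left\{n+\frac jk:\ j,k\in\Z,\ 1\le j\le n,\ k\ge3\right\}.
\]
\end{cor}

The restrictions on $\rho(I_1+\cdots+I_p)$ come from an exact formula for it. The proof of this formula is short, and its ingredients are the binomial expansion of symbolic powers \cite{HJKN,HNTT} and a non-containment lemma from \cite{BHJT}. For $p=2$ the fractions in \eqref{eq_U} already occur, without the integer parts, in \cite[Theorem 2.3]{KNT}. Most of our work goes into showing that there are no further restrictions, and this takes two constructions. The first gives monomial ideals with one prescribed non-containment $I^{(m)}\not\subseteq I^r$ and no others except those it forces. The second gives, for every rational $a\ge 1$, an ideal $Q$ with $\rho(Q)=a$ such that $\rho(I+Q)=\max\{\rho(I),a\}$ for all $I$. For $a>2$ no monomial ideal has this property. We obtain $Q$ from the theorem on plane curves behind Nagata's solution of Hilbert's fourteenth problem.

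\smallskip
\textbf{Organization.} Section \ref{sect_bound} contains the exact formula, the first construction and the proof of Theorem \ref{thm_intro1}. The ideals $Q$ are built in Section \ref{sect_neutral}. In Section \ref{sect_res} we prove Theorem \ref{thm_intro2}, answer the questions of \cite{KNT} on countability and rationality, and point out what remains open.

\section{Optimal upper bound for the resurgence of sums of ideals}
\label{sect_bound}

Symbolic powers are always those of \eqref{eq_symb}, as in \cite{KNT}. Equivalently, $I^{(m)}=W^{-1}I^m\cap A$, where $W$ is the complement of the union of the associated primes of $I$. We have $I^{(1)}=I$, and we put $I^{(0)}=A$ and $I^n=A$ for $n\le0$. Sums and products of ideals in disjoint sets of variables are formed in the tensor product of the ambient rings.

\begin{thm}[{\cite[Theorem 4.1]{HJKN}}]
\label{thm_binomial}
If $I$ and $J$ are nonzero proper homogeneous ideals in disjoint sets of variables, then $(I+J)^{(m)}=\sum_{i=0}^m I^{(i)}J^{(m-i)}$ for all $m\ge0$.
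\end{thm}

For integers $r\ge1$ and real numbers $t\ge1$, set
\[
\lambda_I(r)=\max\{m\ge0: I^{(m)}\not\subseteq I^r\},\qquad
\delta_I(t)=\sup_{r\ge1}\{\lambda_I(r)-t(r-1)\}.
\]
The sequence $\lambda_I$ appears in \cite{DNS}. It is nondecreasing, its terms are finite by Theorem \ref{thm_HH}, and $\lambda_I(r)\ge r-1$, with equality exactly when $I^{(r)}=I^r$. In particular $\lambda_I(1)=0$, so $\delta_I$ is a nonincreasing function with values in $[0,\infty]$. Since $\rho(I)=\sup_r\lambda_I(r)/r$, we have
\begin{equation}
\label{eq_crit}
\rho(I)\le t\iff \delta_I(t)\le t.
\end{equation}

In the next lemma, the inequality $\ge$ in (1) is essentially \cite[Lemma 3.3]{BHJT}, and (2) is implicit in the proof of \cite[Proposition 3.5]{JKM}.

\begin{lem}
\label{lem_ops}
Let $I\subseteq A$ and $J\subseteq B$ be nonzero proper homogeneous ideals in disjoint sets of variables.
\begin{enumerate}[\quad\rm(1)]
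\item $\lambda_{I+J}(r)=\max\{\lambda_I(r_1)+\lambda_J(r_2): r_1,r_2\ge1,\ r_1+r_2=r+1\}$. Hence $\delta_{I+J}=\delta_I+\delta_J$.
\item $\lambda_{IJ}=\max\{\lambda_I,\lambda_J\}$. Hence $\delta_{IJ}=\max\{\delta_I,\delta_J\}$ and $\rho(IJ)=\max\{\rho(I),\rho(J)\}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1): Let $r_1+r_2=r+1$, $f\in I^{(m_1)}\setminus I^{r_1}$ and $g\in J^{(m_2)}\setminus J^{r_2}$. The element $fg\in(I+J)^{(m_1+m_2)}$ is nonzero in $A/I^{r_1}\otimes_\kk B/J^{r_2}$. As $(I+J)^r\subseteq I^{r_1}+J^{r_2}$, it does not lie in $(I+J)^r$. This proves $\ge$.

Now let $m=\lambda_{I+J}(r)$. By Theorem \ref{thm_binomial}, $I^{(i)}J^{(m-i)}\not\subseteq(I+J)^r$ for some $i$. Let $r_1$ be the least positive integer with $I^{(i)}\not\subseteq I^{r_1}$. Then $r_1\le r$ and $I^{(i)}\subseteq I^{r_1-1}$, which forces $J^{(m-i)}\not\subseteq J^{r+1-r_1}$. Thus $m\le\lambda_I(r_1)+\lambda_J(r+1-r_1)$.

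(2): In $R=A\otimes_\kk B$ we have $(IJ)^m=I^mR\cap J^mR$. Primary ideals of $A$ extend to primary ideals of $R$, and the extension of a prime of $A$ does not contain $J$. The same holds with the roles of the two rings exchanged. So $\Ass(IJ)$ consists of the extensions of the primes in $\Ass(I)$ and $\Ass(J)$, and localizing at them gives $(IJ)^{(m)}=I^{(m)}R\cap J^{(m)}R=I^{(m)}\otimes_\kk J^{(m)}$. Both factors are nonzero, so this space lies in $I^r\otimes_\kk J^r$ if and only if $I^{(m)}\subseteq I^r$ and $J^{(m)}\subseteq J^r$.
\end{proof}

\begin{thm}
\label{thm_bound}
Let $I_1,\ldots,I_p$ be ideals in disjoint sets of variables with resurgences $a_1,\ldots,a_p$, and let $P=I_1+\cdots+I_p$.
\begin{enumerate}[\quad\rm(1)]
\item There are equalities
\[
\rho(P)=\min\Big\{t\ge1:\sum_{i=1}^p\delta_{I_i}(t)\le t\Big\}
=\sup_{r_1,\ldots,r_p\ge1}\frac{\sum_i\lambda_{I_i}(r_i)}{1+\sum_i(r_i-1)}.
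\]
\item $M\le\rho(P)\le U(a_1,\ldots,a_p)$.
\item There are ideals $I_1',\ldots,I_p'$ in disjoint sets of variables with $\rho(I_i')=a_i$ and $\rho(I'_1+\cdots+I'_p)=U(a_1,\ldots,a_p)$. If the $a_i$ are rational, the $I_i'$ can be taken to be monomial.
\end{enumerate}
\end{thm}

The proof relies on a numerical observation and on a family of examples.

\begin{lem}
\label{lem_finite}
Fix $p$ and real numbers $t>M\ge1$. Only finitely many of the fractions $\big(\sum_{i\in\Lambda}m_i\big)/\big(1+\sum_{i\in\Lambda}(r_i-1)\big)$, with $|\Lambda|\le p$ and integers $r_i\ge1$, $0\le m_i\le Mr_i$, are at least $t$. In particular, the supremum in \eqref{eq_U} is a maximum.
\end{lem}

\begin{proof}
For such a fraction, $n=\sum_{i\in\Lambda}(r_i-1)$ satisfies $t(n+1)\le M(n+p)$. This bounds $n$, and hence all $r_i$ and $m_i$.
\end{proof}

\begin{prop}
\label{prop_block}
For all integers $m\ge r\ge2$ there is a monomial ideal $E=E_{m,r}$ with
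\[
\lambda_E(k)=\begin{cases} m,&\text{if $r\le k\le m$},\\ k-1,&\text{otherwise}.\end{cases}
\]
Consequently $\rho(E)=m/r$ and $\delta_E(t)=\max\{0,m-t(r-1)\}$ for all $t\ge1$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm_bound}]
Part (1) follows from \eqref{eq_crit} and Lemma \ref{lem_ops}(1) by induction on $p$. The lower bound in (2) holds because $\delta_{I_i}\ge0$. For the upper bound, use the last expression in (1) with $\Lambda=\{i:r_i\ge2\}$, noting that $\lambda_{I_i}(1)=0$ and $\lambda_{I_i}(r)\le\lfloor a_ir\rfloor$.

(3): If $U(a_1,\ldots,a_p)=M$, take $I_i'=I_i$. Otherwise, by Lemma \ref{lem_finite}, the value \eqref{eq_U} is attained at some $\Lambda$ and $(r_i)_{i\in\Lambda}$. Using new variables for each factor, put $I_i'=I_iE_{\lfloor a_ir_i\rfloor,r_i}$ for $i\in\Lambda$, and put $I_i'=I_i$ for $i\notin\Lambda$. By Lemma \ref{lem_ops}(2), $\rho(I_i')=a_i$ for all $i$, and $\lambda_{I_i'}(r_i)=\lfloor a_ir_i\rfloor$ for $i\in\Lambda$. Now (1) and (2) give the desired equality. If the $a_i$ are rational, first replace $I_i$ by $E_{a_in,n}$, where $n\ge2$ is a common denominator.
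\end{proof}

It remains to construct $E_{m,r}$. Saturations are easier to control than associated primes, and the following lemma allows us to work with them. Its proof uses $(u^4,u^3v,uv^3,v^4)$, the standard example of an ideal which differs from its Ratliff--Rush closure \cite{RR}. The general plan of combining such small examples in disjoint variables, in order to realize a prescribed numerical function, is borrowed from the work \cite{HNTT2} on depth functions.

\begin{lem}
\label{lem_sat}
Let $J\subseteq A$ be a nonzero proper homogeneous ideal, and let $\af$ be an ideal with $J:\af^\infty=J$. There is a nonzero proper homogeneous ideal $I\subseteq A[u,v]$, monomial if $J$ is, such that for all $m,r\ge1$,
\[
I^{(m)}\subseteq I^r\iff J^m:\af^\infty\subseteq J^r.
\]
\end{lem}

\begin{proof}
The set $\bigcup_m\Ass(J^m)$ is finite \cite{Br}. Among its members not containing $\af$, which include all of $\Ass(J)$, let $\cP$ be the set of maximal ones. An associated prime of $J^m$ lies in a member of $\cP$ if and only if it does not contain $\af$. By Krull's intersection theorem, there is an $e$ with $J\not\subseteq\pp^{(e)}$ for all $\pp\in\cP$. Put $J_0=J\cap\bigcap_{\pp\in\cP}\pp^{(e)}$. The module $J/J_0$ embeds in $\bigoplus_{\pp\in\cP}A/\pp^{(e)}$, and it is nonzero after localizing at any $\pp\in\cP$. As the members of $\cP$ are incomparable, $\Ass_A(J/J_0)=\cP$.

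In $A'=A[u,v]$, let $\uu=(u,v)$, $L=(u^4,u^3v,uv^3,v^4)$ and
\[
I=JL+J_0u^2v^2A'.
\]
One has $L\uu=\uu^5$ and $L^2=\uu^8$, so $L^m=\uu^{4m}$ for $m\ge2$. From $JL\subseteq I\subseteq J\uu^4$ we get
\begin{equation}
\label{eq_powers}
I^m=J^m\uu^{4m}=J^mA'\cap\uu^{4m}\qquad(m\ge2).
\end{equation}
The module $J\uu^4/I$ is killed by $\uu$ and is isomorphic to $J/J_0$. The exact sequence
\[
0\to J\uu^4/I\to A'/I\to A'/(JA'\cap\uu^4)\to0
\]
therefore shows that the maximal members of $\Ass(I)$ are the primes $\pp A'+\uu$ with $\pp\in\cP$. Keeping the primary components of \eqref{eq_powers} that lie in one of these primes, we obtain
\[
I^{(m)}=(J^m:\af^\infty)A'\cap\uu^{4m}\qquad(m\ge2).
\]
This gives the equivalence for $m\ge r\ge2$; for the forward implication, compare coefficients of $u^{4m}$. Both containments hold if $r=1$, and both fail if $m<r$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_block}]
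Put $D=r(m+1)$, $N=mD$ and $e=m(m+1)+1$. Then
\[
e\ge D,\qquad re=N+r,\qquad (r-1)e\le N-m+1.
\]
Let $\Pi$ be the set of partitions of $\{1,\ldots,N\}$ into $m$ blocks of size $D$. In the ring $\kk[x_1,\ldots,x_N,z_\pi:\pi\in\Pi]$, write $\mm=(x_1,\ldots,x_N)$ and $x_F=\prod_{i\in F}x_i$, and let
\[
J=(x_1^2,\ldots,x_N^2)\mm^{D-2}+\mm^e+(z_\pi x_F:\pi\in\Pi,\ F\in\pi),\qquad \af=(z_\pi:\pi\in\Pi).
\]
By a generator of $J$ we mean a minimal monomial generator of one of the three summands.

\textsc{Step 1:} $J^k:\af^\infty=J^k$ for $k\ge m+1$. A monomial $x^\alpha$ of degree $kD$ satisfies
\[
\sum_i\lfloor\alpha_i/2\rfloor\ge\frac{kD-N}{2}\ge(k-m)(m+1)\ge k.
\]
So it lies in the $k$-th power of the first summand. Since $J\subseteq\mm^D$, we get $J^k=\mm^{kD}$, and this ideal is $\af$-saturated.

\textsc{Step 2:} $J^k:\af^\infty=J^k$ for $1\le k\le r-1$. Suppose that $w$ is a monomial in $(J^k:\af^\infty)\setminus J^k$, and let $\pi\in\Pi$. Some product of $k$ generators divides $z_\pi^nw$ for $n\gg0$, but does not divide $w$. One of these generators involves $z_\pi$, so $x_F$ divides $w$ for some $F\in\pi$. If there were $m$ variables $x_i$ not dividing $w$, a partition placing their indices in distinct blocks would contradict this. Hence $w\in\mm^{N-m+1}\subseteq\mm^{(r-1)e}\subseteq J^k$, a contradiction.

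\textsc{Step 3:} $J^m:\af^\infty\not\subseteq J^r$. Let $w=x_1\cdots x_N$. For every $\pi$ we have $z_\pi^mw=\prod_{F\in\pi}z_\pi x_F\in J^m$, so $w\in J^m:\af^\infty$. The only generators dividing $w$ come from $\mm^e$, and $re>N$. Thus $w\notin J^r$.

By Step 2 with $k=1$, Lemma \ref{lem_sat} applies to $J$ and $\af$. Let $E$ be the resulting ideal. Steps 1 and 2 give $\lambda_E(k)=k-1$ for $k<r$ and for $k>m$. For $r\le k\le m$, Step 3 gives $m\le\lambda_E(r)\le\lambda_E(k)\le\lambda_E(m+1)=m$.
\end{proof}

We now compare the optimal bound with \eqref{eq_KNT}.

\begin{cor}
\label{cor_closed}
Let $a_1\ge\cdots\ge a_p\ge1$ and $a\ge b\ge1$ be real numbers.
\begin{enumerate}[\quad\rm(1)]
\item $U(a_1,\ldots,a_p)\le\max_{1\le k\le p}\frac{2(a_1+\cdots+a_k)}{k+1}$, with equality if all $2a_i$ are integers.
\item If $a<2b$, then $U(a,b)=2(a+b)/3$ if and only if $2a,2b\in\Z$.
\item $U(a,b)=a$ if and only if $a\ge\lfloor2b\rfloor$.
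\item $U(a_1,\ldots,a_p)<\lfloor2a_1\rfloor$.
\end{enumerate}
\end{cor}

\begin{proof}
(1): Let $t\ge a_1$ be the right-hand side. For $r\ge2$ we have $\lfloor a_ir\rfloor-t(r-1)\le t-(t-a_i)r\le2a_i-t$. If $|\Lambda|=k$, it follows that
\[
\sum_{i\in\Lambda}\big(\lfloor a_ir_i\rfloor-t(r_i-1)\big)\le2(a_1+\cdots+a_k)-kt\le t.
\]
So each fraction in \eqref{eq_U} is at most $t$. For the equality, take all $r_i=2$.

(2): Suppose that $U(a,b)=c:=2(a+b)/3$. As $c>a$, Lemma \ref{lem_finite} gives $r,s\ge2$ with
\[
\lfloor ar\rfloor+\lfloor bs\rfloor=c(r+s-1)=ar+bs+(c-a)(r-2)+(c-b)(s-2).
\]
Hence $r=s=2$ and $2a,2b\in\Z$. The converse is contained in (1).

(3): Let $k=\lfloor2b\rfloor$. For $s\ge2$ we have $bs<(k+1)s/2\le k(s-1)+1$, so
\begin{equation}
\label{eq_floor}
\lfloor bs\rfloor\le\lfloor2b\rfloor(s-1).
\end{equation}
If $a\ge k$, this gives $\lfloor ar\rfloor+\lfloor bs\rfloor\le a(r+s-1)$, so $U(a,b)=a$. If $a<k$, choose $r\ge2$ with $ar-\lfloor ar\rfloor<k-a$. Then $U(a,b)\ge(\lfloor ar\rfloor+k)/(r+1)>a$.

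(4): By \eqref{eq_floor} with $a_1$ in place of $b$, every fraction in \eqref{eq_U} is less than $\lfloor2a_1\rfloor$. So is $M=a_1$, and the supremum is attained.
\end{proof}

\begin{rem}
For $a=b=7/5$, the bound \eqref{eq_KNT} is $28/15$, while $U(a,b)=8/5$. Indeed, $\lfloor7r/5\rfloor-\frac85(r-1)\le\frac45$ for all $r\ge2$, with equality at $r=3$. For three ideals of resurgence $a$, iterating \eqref{eq_KNT} gives $14a/9$, while Corollary \ref{cor_closed}(1) gives $3a/2$. For the sum $I^{[p]}$ of $p$ copies of $I$ in disjoint variables, we get $\rho(I^{[p]})\le\frac{2p}{p+1}\rho(I)$ and $\rho(I^{[p]})<\lfloor2\rho(I)\rfloor$. Both strengthen the inequality $\rho(I^{[p]})<2\rho(I)$ of \cite[Corollary 2.8]{KNT}.
\end{rem}

\section{How little can a summand contribute?}
\label{sect_neutral}

By Theorem \ref{thm_bound}(1), the contribution of a summand $I$ to the resurgence of a sum is measured by $\delta_I$. We show that $\delta_I$ can vanish already at $\rho(I)$, for any rational value of $\rho(I)$.

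\begin{thm}
\label{thm_neutral}
For every rational $a\ge1$ there is an ideal $Q=Q_a$ such that $\rho(Q)=a$ and $Q^{(m)}\subseteq Q^{\lceil m/a\rceil}$ for all $m\ge1$. Consequently $\delta_Q(t)=0$ for $t\ge a$, and $\rho(I+Q)=\max\{\rho(I),a\}$ for every ideal $I$ in other variables.
\end{thm}

The geometric input is the following result, in which the strictness of the inequality is what matters.

\begin{thm}[{Nagata \cite{Na}}]
\label{thm_Nagata}
Let $n\ge4$. Over an algebraically closed field of any characteristic, consider $n^2$ points of $\Pb^2$ whose affine coordinates are algebraically independent over the prime field. If a nonzero form of degree $d$ vanishes to order at least $j\ge1$ at each of them, then $d>nj$.
\end{thm}

Such points need not exist over $\kk$, so we use a generic Hilbert--Burch matrix. Let $T_0,T_1,T_2$ be $8\times9$ matrices whose entries are distinct variables, and let $T$ be the set of these variables. The ring $B=\kk[T,y_0,y_1,y_2]$ is bigraded by $T$-degree and $y$-degree. Put $\nn=(y_0,y_1,y_2)$, and let $K$ be the ideal of maximal minors of $y_0T_0+y_1T_1+y_2T_2$. It is generated in $y$-degree $8$.

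\begin{lem}
\label{lem_K}
The following statements hold.
\begin{enumerate}[\quad\rm(1)]
\item $K^{(2j)}\subseteq K^j$ for all $j\ge1$.
\item There is a nonzero ideal $\bb\subseteq\nn$ with $K^{(j)}=K^j:\bb^\infty$ for all $j\ge0$.
\item For $j\ge1$, every nonzero bihomogeneous element of $K^{(j)}$ has $y$-degree at least $6j+1$, and there is one of $y$-degree $6j+2$.
\end{enumerate}
\end{lem}

\begin{proof}
After inverting any $y_i$, a change of variables turns our matrix into a generic $8\times9$ matrix, whose maximal minors generate an ideal of height $2$. As $\nn$ has height $3$, the ideal $K$ has height $2$. By the Hilbert--Burch theorem \cite[Theorem 20.15]{Ei} it is perfect, hence unmixed. Thus (1) follows from Theorem \ref{thm_HH}. For (2), let $\bb$ be the intersection of $\nn$ with the finitely many embedded primes of the powers of $K$. It has height at least $3$, so it lies in no minimal prime of $K$.

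(3): Let $V\subseteq\Spec\kk[T]$ be the open set over which the subscheme of $\Spec\kk[T]\times\Pb^2$ defined by $K$ has finite fibers. The Hilbert--Burch complex resolves each of these fibers, so they all have length $36$. The family is therefore flat over $V$, and it defines a morphism from $V$ to the Hilbert scheme of $36$ points in $\Pb^2$.

Over an extension field, take $36$ points with coordinates algebraically independent over $\kk$. They lie on no curve of degree $7$, as the forms of degree $7$ have dimension $36$. So their ideal has a linear resolution, and it is generated by the maximal minors of an $8\times9$ matrix of linear forms. Hence the image of $V$ contains the generic point of the irreducible open locus of reduced subschemes, and the generic point of $V$ must map to it.

Let $\Omega$ be an algebraic closure of $\kk(T)$. By the above, and since $K$ is unmixed, $K\Omega[y]$ is the ideal of $36$ points as in Theorem \ref{thm_Nagata}, and $K^{(j)}\Omega[y]$ is the ideal of forms vanishing to order at least $j$ at these points. The latter is nonzero in a given $y$-degree if and only if $K^{(j)}$ is. It is zero in degrees at most $6j$ by Theorem \ref{thm_Nagata}. It is nonzero in degree $6j+2$ because $\binom{6j+4}{2}=18j^2+21j+6>36\binom{j+1}{2}$.
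\end{proof}

The next step accumulates the surplus $1$ in the bound $6j+1$ over many copies of $K$.

\begin{prop}
\label{prop_slack}
For all integers $q\ge4$ and $C\ge1$ there is a nonzero proper homogeneous ideal $P$ such that:
\begin{enumerate}[\quad\rm(1)]
\item $P^{(m)}\subseteq P^n$ whenever $n\le\min\{m,\ m/q+C\}$;
\item for infinitely many $m$, one has $P^{(m)}\not\subseteq P^n$ whenever $n>m/q+4C$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $D=24q$ and $s=DC$. For $1\le\ell\le2s$, take copies $B_\ell,K_\ell,\nn_\ell,\bb_\ell$ of $B,K,\nn,\bb$. Let $R$ be the polynomial ring over $B_1\otimes_\kk\cdots\otimes_\kk B_{2s}$ with one variable $z_S$ for each $s$-element subset $S$ of $\{1,\ldots,2s\}$. In $R$, let $\cK=\sum_\ell K_\ell$, $\cN=\sum_\ell\nn_\ell$, and
\[
J=\cK^4\cN^{D-32}+\sum_S\sum_{\ell\in S}z_SK_\ell,\qquad
\af=\bb_1\cdots\bb_{2s}+\sum_S(z_S).
\]
We will prove that
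\begin{equation}
\label{eq_upper}
J^m:\af^\infty\subseteq J^m+J^{\lfloor m/q\rfloor+C}\qquad\text{for all $m\ge1$},
\end{equation}
\begin{equation}
\label{eq_lower}
J^m:\af^\infty\not\subseteq J^n\qquad\text{if $m\ge1$, $2s\mid m$ and $n>m/q+4C$}.
\end{equation}
For $m=1$, \eqref{eq_upper} says that $J:\af^\infty=J$. Lemma \ref{lem_sat} then produces the required ideal $P$.

\textsc{Step 1:} We choose a basis of $R$ to play the role of the monomials. Two flags in a finite-dimensional vector space have a common adapted basis. Applying this in each bidegree, we find a basis of $B$ consisting of bihomogeneous elements such that every $K^j$ and every $K^{(j)}$ is spanned by a subset of it. For a basis element $b$, let $d(b)$ be its $y$-degree, and put
\[
\kappa(b)=\max\{j:b\in K^j\},\qquad \mu(b)=\max\{j:b\in K^{(j)}\}.
\]
Lemma \ref{lem_K} and the equality $K^{(1)}=K$ give
\begin{equation}
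\label{eq_b}
\mu(b)/3\le\kappa(b)\le\mu(b),\qquad\text{and}\qquad d(b)\ge6\mu(b)+1\ \text{ if $\mu(b)\ge1$}.
\end{equation}
Since $K$ is generated in $y$-degree $8$, we have $K^j\nn^e=K^j\cap\nn^{8j+e}$. So this ideal is also spanned by basis elements, and $b\in K^{\kappa(b)}\nn^{d(b)-8\kappa(b)}$.

Call an element $z^\beta b_1\cdots b_{2s}$ \emph{standard} if $z^\beta$ is a monomial in the $z_S$ and each $b_\ell$ is a basis element of $B_\ell$. The standard elements form a basis of $R$. Call an ideal standard if it is spanned by standard elements. Sums and intersections of standard ideals are standard, and a standard element of a sum of standard ideals lies in one of the summands.

\textsc{Step 2:} We enclose $J^m:\af^\infty$ in a standard ideal. Expanding $J^m$ writes it as a sum of standard ideals
\[
z^\alpha\prod_\ell K_\ell^{j_\ell}\nn_\ell^{e_\ell},
\]
which we call \emph{terms}. A term is a product of $h$ summands of the expansion of $\cK^4\cN^{D-32}$ and of $i$ factors of the form $z_SK_\ell$ with $\ell\in S$, where $h+i=m$. Thus $\sum_\ell j_\ell=4h+i$.

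The ideal $J^m:z_S^\infty$ is obtained by replacing $z_S$ with $1$ in the monomial $z^\alpha$ of every term, so it is standard. Let $G$ be the sum, over all terms, of the standard ideals $z^\alpha\prod_\ell K_\ell^{(j_\ell)}$. For fixed $\ell$, write $R=\bigoplus_{w'}B_\ell w'$, where $w'$ runs over the products of a monomial in the $z_S$ with basis elements of the other factors. Then $G=\bigoplus_{w'}G_{w'}w'$, where each $G_{w'}$ is zero or equal to some $K_\ell^{(j)}$ with $j\ge0$. By Lemma \ref{lem_K}(2), $G:\bb_\ell^\infty=G$. As $J^m\subseteq G$, we conclude that $J^m:\af^\infty$ lies in the standard ideal
\[
H=G\cap\bigcap_S(J^m:z_S^\infty).
\]

\textsc{Step 3:} We prove \eqref{eq_upper}. Let $w=z^\beta b_1\cdots b_{2s}$ be a standard element of $H\setminus J^m$. It suffices to show that $w\in J^{\lfloor m/q\rfloor+C}$. Write $d,\kappa,\mu$ for the sums over $\ell$ of $d(b_\ell),\kappa(b_\ell),\mu(b_\ell)$.

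For each $S$, there is a term which does not contain $w$, but does so once $z_S$ is replaced with $1$. This term has a factor $z_SK_\ell$ with $\ell\in S$, so $\kappa(b_\ell)\ge1$. Hence the indices $\ell$ with $\kappa(b_\ell)\ge1$ meet every $S$, and there are more than $s$ of them. By \eqref{eq_b},
\begin{equation}
\label{eq_gain}
\kappa\ge s,\qquad\kappa\ge\mu/3,\qquad d\ge6\mu+s.
\end{equation}

Since $w\in G$, there is a term such that $z^\alpha$ divides $z^\beta$ and $\mu(b_\ell)\ge j_\ell$ for all $\ell$. With $h$ and $i$ as in Step 2, we get $\mu\ge4h+i$. Let $i_\ell\le j_\ell$ be the number of its factors $z_SK_\ell$ with the given index $\ell$, and put $i'_\ell=\min\{i_\ell,\kappa(b_\ell)\}$ and $i'=\sum_\ell i'_\ell$. By \eqref{eq_b}, $\kappa(b_\ell)\ge i_\ell/3$, so $i'\ge i/3$. Keeping $i'_\ell$ of these factors for each $\ell$, we see that
\[
w\in z^\alpha\prod_\ell K_\ell^{\kappa(b_\ell)}\nn_\ell^{d(b_\ell)-8\kappa(b_\ell)}\subseteq J^{i'}\cK^{\kappa-i'}\cN^{d-8\kappa}.
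\]
Let $h'\ge0$ be the integer part of $\min\{(\kappa-i')/4,\ (d-8i')/D\}$. As $\cK\subseteq\cN^8$,
\[
\cK^{\kappa-i'}\cN^{d-8\kappa}\subseteq\cK^{4h'}\cN^{d-8i'-32h'}\subseteq(\cK^4\cN^{D-32})^{h'}\subseteq J^{h'}.
\]
Thus $w\in J^{i'+h'}$, and $i'+h'$ is the integer part of
\[
\min\left\{\frac{\kappa+3i'}{4},\ \frac{d+(D-8)i'}{D}\right\}.
\]
It remains to check that both entries are at least $m/q+C$. By \eqref{eq_gain}, we have $\kappa+3i'\ge(4h+i)/3+i=4m/3$ and $\kappa+3i'\ge s$. Therefore
\[
\frac{\kappa+3i'}4\ge\frac34\cdot\frac m3+\frac14\cdot\frac s4=\frac m4+\frac s{16}\ge\frac mq+C.
\]
Since $D-8\ge54$, we also have
\[
\frac{d+(D-8)i'}{D}\ge\frac{6(4h+i)+s+18i}{D}=\frac{24m+s}{D}=\frac mq+C.
\]

\textsc{Step 4:} We prove \eqref{eq_lower}. Let $m=2sj$. Choose a nonzero bihomogeneous $b\in K^{(4j)}$ of $y$-degree $24j+2$, and let $w$ be the product of its $2s$ copies. By Lemma \ref{lem_K}(1), $b\in K^{2j}$, so for every $S$,
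\[
z_S^mw\in\prod_{\ell\in S}(z_SK_\ell)^{2j}\subseteq J^m.
\]
By Lemma \ref{lem_K}(2), a power of $\bb_1\cdots\bb_{2s}$ multiplies $w$ into $\prod_\ell K_\ell^{4j}\subseteq\cK^{4m}$. As $\bb_1\cdots\bb_{2s}\subseteq\cN$, a higher power multiplies $w$ into $J^m$. Hence $w\in J^m:\af^\infty$. If $w\in J^n$, then setting all $z_S$ to zero gives $w\in\cN^{Dn}$. The total $y$-degree of $w$ is $24m+4s$, so $n\le m/q+4C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_neutral}]
For $a=1$ take $Q=(x)\subseteq\kk[x]$. Assume that $a>1$, and put $\theta=1-1/a$. Choose an integer $q\ge4$ with $q>a$, and write
\[
\gamma=\frac{1-1/q}{\theta}=1+\frac ef
\]
with positive integers $e,f$. Choose an integer $C\ge\gamma+1$, and let $P\subseteq A$ be given by Proposition \ref{prop_slack}. In $A[x]$, put
\[
P'=P+(x^f),\qquad Q=x^eP'.
\]
The exact sequence $0\to A[x]/P'\xrightarrow{x^e}A[x]/Q\to A[x]/(x^e)\to0$ gives $\Ass(P')\subseteq\Ass(Q)\subseteq\Ass(P')\cup\{(x)\}$. Every prime in $\Ass(P')$ contains $x$. So the symbolic powers of $Q$ and $P'$ are defined by the same multiplicative set, and this set avoids $(x)$. Together with Theorem \ref{thm_binomial}, this yields
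\[
Q^{(m)}=x^{em}(P')^{(m)}=x^{em}\sum_{i=0}^mx^{f(m-i)}P^{(i)}A[x].
\]
For $g\in A$, we have $gx^j\in(P')^n$ if and only if $g\in P^{n-\lfloor j/f\rfloor}$. Hence, for integers $0\le k\le m$,
\begin{equation}
\label{eq_dilute}
Q^{(m)}\subseteq Q^{m-k}\iff P^{(i)}\subseteq P^{i-\lfloor\gamma k\rfloor}\ \text{ for all $0\le i\le m$}.
\end{equation}

Take $k=\lfloor\theta m\rfloor$, so that $m-k=\lceil m/a\rceil$. For $0\le i\le m$, the integer $i-\lfloor\gamma k\rfloor$ is at most $i$, and
\[
i-\lfloor\gamma k\rfloor\le i-(1-1/q)m+\gamma+1\le i/q+C.
\]
By Proposition \ref{prop_slack}(1) and \eqref{eq_dilute}, $Q^{(m)}\subseteq Q^{\lceil m/a\rceil}$. So $Q^{(m)}\not\subseteq Q^r$ implies $m\le a(r-1)$. This means that $\delta_Q(t)=0$ for $t\ge a$, and in particular $\rho(Q)\le a$.

Next let $m$ be large and as in Proposition \ref{prop_slack}(2), and take $k=\lfloor\theta m\rfloor-4C\ge0$. Then $m-\lfloor\gamma k\rfloor\ge m/q+4C\gamma>m/q+4C$, so the right-hand side of \eqref{eq_dilute} fails for $i=m$. Thus $Q^{(m)}\not\subseteq Q^{\lceil m/a\rceil+4C}$ for infinitely many $m$, and $\rho(Q)\ge a$. The formula for $\rho(I+Q)$ now follows from Theorem \ref{thm_bound} and \eqref{eq_crit}.
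\end{proof}

\section{On the set of values of $\rho(I_1+\cdots+I_p)$}
\label{sect_res}

For real numbers $a_1,\ldots,a_p\ge1$, let $\Sigma(a_1,\ldots,a_p)$ consist of $M$ and of all numbers $c>M$ that admit a representation \eqref{eq_c}.

\begin{thm}
\label{thm_res}
There is a containment $\Res(a_1,\ldots,a_p)\subseteq\Sigma(a_1,\ldots,a_p)$. If all $a_i$ are rational, then equality holds, and every value other than $M$ is attained by monomial ideals.
\end{thm}

\begin{proof}
Let $\rho(I_i)=a_i$ and $c=\rho(I_1+\cdots+I_p)$. We know that $c\ge M$, so assume $c>M$. By Lemma \ref{lem_finite}, the supremum in Theorem \ref{thm_bound}(1) is attained at some $r_1,\ldots,r_p\ge1$. With $m_i=\lambda_{I_i}(r_i)\le a_ir_i$, we have
\[
c=\sum_{i=1}^p\big(m_i-c(r_i-1)\big)\le\sum_{i=1}^p\delta_{I_i}(c)\le c.
\]
Hence $m_i-c(r_i-1)=\delta_{I_i}(c)\ge0$ for every $i$. Let $\Lambda$ be the set of indices for which this number is positive. Since $\lambda_{I_i}(1)=0$, we have $r_i\ge2$ for $i\in\Lambda$, and \eqref{eq_c} holds.

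Now let the $a_i$ be rational. In what follows, all ideals and all their factors are placed in disjoint sets of variables. By Theorem \ref{thm_neutral}, $\rho(Q_{a_1}+\cdots+Q_{a_p})=M$.

Let $c>M$ satisfy \eqref{eq_c}. For $i\in\Lambda$ we have $m_i>r_i-1$, so $E_{m_i,r_i}$ is defined. Choose a common denominator $n\ge2$ of the $a_i$ which is so large that $Mn\le c(n-1)$, and put
\[
I_i=\begin{cases}E_{a_in,n}\,E_{m_i,r_i},&\text{if $i\in\Lambda$},\\ E_{a_in,n},&\text{if $i\notin\Lambda$}.\end{cases}
\]
By Proposition \ref{prop_block} and Lemma \ref{lem_ops}(2), $\rho(I_i)=a_i$. Moreover $\delta_{I_i}(c)=m_i-c(r_i-1)$ for $i\in\Lambda$, and $\delta_{I_i}(c)=0$ otherwise. So $\sum_i\delta_{I_i}(c)=c$, while $\sum_i\delta_{I_i}(t)\ge c>t$ for $1\le t<c$. Theorem \ref{thm_bound}(1) gives $\rho(I_1+\cdots+I_p)=c$.
\end{proof}

\begin{cor}
\label{cor_res}
The following statements hold.
\begin{enumerate}[\quad\rm(1)]
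\item For rational $a,b\ge1$, the set $\Res(a,b)$ consists of $M=\max\{a,b\}$ and of the fractions $h/(r+s-1)>M$, where $h,r,s$ are integers with $r,s\ge2$ and $h\le\lfloor ar\rfloor+\lfloor bs\rfloor$.
\item For every integer $n\ge1$, $\Res(n,n)=\{n\}\cup\{n+j/k:\ j,k\in\Z,\ 1\le j\le n,\ k\ge3\}$.
\item For real $a_1,\ldots,a_p\ge1$, every element of $\Res(a_1,\ldots,a_p)$ other than $M$ is rational, and only finitely many elements exceed any given $t>M$.
\end{enumerate}
\end{cor}

\begin{proof}
(1): In \eqref{eq_c}, the condition $c>M$ forces $\Lambda=\{1,2\}$, so $c$ has the stated form. Conversely, let $c=h/(r+s-1)>M$ be as stated, and write $h=m_1+m_2$ with integers $m_1\le ar$ and $m_2\le bs$. Then $m_1-c(r-1)=cs-m_2>0$ and $m_2-c(s-1)=cr-m_1>0$, so \eqref{eq_c} holds.

(2): In (1), $k=r+s-1$ is any integer $\ge3$, and the conditions on $h$ read $nk<h\le nk+n$.

(3): This follows from the containment in Theorem \ref{thm_res} and Lemma \ref{lem_finite}.
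\end{proof}

For $n=1$, part (2) is \cite[Proposition 4.1(3)]{KNT}. Part (3) answers affirmatively the questions of \cite[Section 4]{KNT} whether $\Res(a,a)$ is countable, and whether $\Res(a,b)$ consists of rational numbers when $a$ and $b$ are rational. These two answers can also be deduced from \cite[Theorem 2.6]{BHJT} and \cite[Proposition 2.2]{DD}.

\begin{rem}
Monomial ideals do not suffice for the value $M$. More precisely, a monomial ideal $I$ with $\rho(I)=a$ satisfies $\delta_I(a)\ge a-1$. Hence, if $I$ and $J$ are monomial and $\rho(I)=\rho(J)=a>2$, then $\delta_{I+J}(a)\ge2a-2>a$, so $\rho(I+J)>a$.

To prove the inequality, note first that $\delta_I(a)=a$ if the supremum defining $\rho(I)$ is attained. Otherwise $a$ equals the asymptotic resurgence of $I$, by \cite[Proposition 2.2]{DD}. The symbolic Rees algebra of $I$ is noetherian \cite{HHT}, so \cite[Corollary 3.6]{DD} gives a Rees valuation $\nu$ of $I$, an integer $m\ge1$ and a monomial $w\in I^{(m)}$ with $\nu(w)=m\nu(I)/a$. Passing to a power of $w$, we may assume that $r=m/a$ is an integer. Pick a variable $x$ dividing $w$ with $\nu(x)>0$. Each ideal $I^mA_\pp\cap A$ in \eqref{eq_symb} is the $m$-th power of the monomial ideal $IA_\pp\cap A$, so $w/x\in I^{(m-1)}$. On the other hand, $\nu(w/x)<r\nu(I)$, so $w/x\notin I^r$. Therefore $\delta_I(a)\ge m-1-a(r-1)=a-1$.
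\end{rem}

\begin{rem}
Two problems remain open. If some $a_i$ is irrational and $\Res(a_1,\ldots,a_p)$ is nonempty, we know its largest element and the containment of Theorem \ref{thm_res}, but not whether this containment is an equality. Also, our constructions use embedded primes, through Lemma \ref{lem_sat}. The exact formula and the upper bounds apply in particular to radical ideals, but we do not know which elements of $\Sigma(a_1,\ldots,a_p)$ occur when all summands are required to be radical.
\end{rem}

\end{document}
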